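\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\noi}{\noindent}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }
\newenvironment{proofof}[1]{\begin{trivlist}\item{\bf Proof of #1.}\ }
{\nopagebreak\hspace*{\fill}$\blacksquare$\end{trivlist}}

\begin{document}

\title{\bf AN ELEMENTARY PROOF OF THE FEYNMAN-KAC PENALIZATION THEOREM
FOR BROWNIAN MOTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noi{\bf Abstract.} Let $(L^y_t)$ denote the local times of linear Brownian
motion, and let $V\neq0$ be a positive measure with
$\int_\R(1+|y|)V(dy)<\infty$. Roynette, Vallois and Yor proved that
$$\sqrt t\;E_x\Big[\exp\Big\{-\frac12\int_\R L^y_t\,V(dy)\Big\}\Big]$$
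converges, as $t\to\infty$, to a solution $\varphi_V$ of
$\varphi''=\varphi V$. They deduced that Wiener measure, weighted by this
exponential and normalized, converges to the law of the diffusion with drift
$\varphi_V'/\varphi_V$. We give a short proof of their theorem in full. The
Markov property at a fixed time yields the upper bound, and the Markov property
at the exit time of $]-\varepsilon\sqrt t,\varepsilon\sqrt t\,[$ yields the
lower bound. We use no Laplace transform in time, Tauberian theorem, excursion
theory or Ray-Knight theorem. Their unilateral theorem follows too, under a
weaker hypothesis.

\bigskip
\noi{\bf Key words and phrases} : Penalization, Feynman-Kac weights,
Sturm-Liouville equation, local times, optional stopping.

\smallskip
\noi{\bf AMS subject classifications} : 60 G 44, 60 J 55, 60 J 57, 60 J 60,
60 J 65.

\section{Foreword}

Roynette, Vallois and Yor \cite{RVY} study the penalization of Brownian motion
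by several classes of potentials. Their central result is Theorem 5.1, on
potentials with a finite first moment (we follow the numbering of the arXiv
version). It is the starting point, for instance, of the construction of the
$\sigma$-finite measure in \cite{NRY}.

This note gives a new proof of that theorem and of its unilateral companion,
Theorem 6.1. No result of \cite{RVY} is assumed. The regimes of \cite{RVY} in
which the rate is not $t^{-1/2}$ are not considered.

\section{Introduction}

\noi{\bf 2.1}\ Let $(B_t)$ be the coordinate process on ${\cal C}([0,\infty[)$,
$({\cal F}_t)$ its filtration, $P_x$ the Wiener measure started at $x$, and
$(L^y_t)$ the jointly continuous local times. Given a positive Radon measure
$V$ on $\R$, we put
\begin{equation}\label{def}
A_t=\frac12\int_\R L^y_t\,V(dy),\qquad
Z_t(x)=Z^V_t(x)=E_x\big[e^{-A_t}\big],\qquad
Q_{x,t}=\frac{e^{-A_t}}{Z_t(x)}\,P_{x|{\cal F}_t}.
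\end{equation}
Throughout, $c=\sqrt{2/\pi}$. To find the limit of $Q_{x,t}$, the main task is
to prove that
\begin{equation}\label{lim}
\lim_{t\to\infty}\sqrt t\,Z_t(x)=\varphi_V(x),\qquad x\in\R,
\end{equation}
for a suitable solution $\varphi_V$ of the Sturm-Liouville equation
\begin{equation}\label{SL}
\varphi''(dx)=\varphi(x)\,V(dx).
\end{equation}

\para{2.2} \underline{Earlier proofs}.
The general proof in \cite{RVY} takes the Laplace transform of
$t\mapsto Z_t(x)$. It derives a perturbed form of (\ref{SL}) for this
transform, estimates the perturbation and the slopes at infinity, passes to the
limit in the boundary value problem, and returns to $Z_t$ by a Tauberian
theorem. Two more proofs are given there for compactly supported $V$, by the
Ray-Knight theorem and by excursions. Both also end with the Tauberian theorem.

Later work has aimed at greater generality. Najnudel \cite{Naj} treats general
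functionals of the local times through Ray-Knight theorems; this covers
densities $V$ with a finite second moment. Yano, Yano and Yor \cite{YYY} treat
symmetric stable processes through It\^o's measure and the convergence of
meanders. Profeta \cite{Pro} combines last passage decompositions with a
Tauberian theorem for null recurrent diffusions. Iba \cite{Iba} treats L\'evy
processes and compactly supported $V$, using an exponential clock and Fredholm
theory. Finally, (\ref{lim}) is akin to the relation between the tails of the
supremum and of the bracket of a continuous local martingale \cite{ELY,Tak},
which also comes from a Tauberian argument.

\para{2.3} \underline{The present proof}.
We first solve (\ref{SL}), with $\varphi(y)\sim c|y|$ at infinity, and we
introduce the martingale $M_t=\varphi(B_t)e^{-A_t}$. Since $A$ is additive and
non-decreasing,
$$Z_{s+t}(x)=E_x\Big[M_s\,\frac{Z_t}{\varphi}(B_s)\Big]
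\qquad\mbox{and}\qquad
Z_t(x)\geq E_x\Big[M_T\,\frac{Z_t}{\varphi}(B_T)\Big]$$
for every $s\geq0$ and every finite stopping time $T$. These relations allow us
to compare $\sqrt t\,Z_t$ with $\varphi$ {\it only far from the origin}. Seen
from there, $V$ acts like an absorbing point at $0$, and crude estimates
already give the exact constant. Jensen's inequality suffices from above, and
$e^{-u}\geq1-u$ from below. We never take a limit in a differential equation,
and we need no regularity of $Z_t(x)$.

\para{2.4} \underline{What is borrowed}.
The martingale $M$, the estimate (\ref{apriori}) by Jensen's inequality, and the
idea of truncating $V$ in the unilateral case come from \cite{RVY}. There,
(\ref{apriori}) is stated with an unspecified constant (Lemma 5.3) and is used
for domination. Our two observations are that this estimate, with its constant
retained, improves itself to the sharp upper bound, and that the second
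relation in 2.3 gives the matching lower bound.

Conditioning at a fixed time and then letting that time grow is also used for
an upper bound in \cite[Section 4.4]{YYY}. Running a process until it is far
from the killing region, with a harmonic function accounting for the cost, is
the strategy of Denisov and Wachtel \cite{DW} for random walks in cones. The
series in Lemma \ref{ode} is the classical one for Jost solutions \cite{DT}, at
zero energy. The passage from (\ref{lim}) to the limit law is standard: see
\cite{RVY}, \cite[Section 4.1]{Pro} for the use of Scheff\'e's lemma, and
\cite{Zvo} for the removal of the drift.

\para{2.5} Section \ref{prel} lists the textbook facts we need. The integrable
case is settled in Section \ref{int}, and the unilateral case is deduced from
it in Section \ref{uni}.

\section{Preliminaries}\label{prel}

The classical results used below may all be found in \cite{RY}.

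\para{3.1} Let $N$ be a standard Gaussian variable. The density $ce^{-u^2/2}$
of $|N|$ is at most $c$, and tends to $c$ at $0$. By the reflection principle
and L\'evy's theorem, under $P_x$,
\begin{equation}\label{levy}
P_x(T_y>t)=P\big(\sqrt t\,|N|<|x-y|\big),\qquad
L^y_t\stackrel{(d)}{=}\big(\sqrt t\,|N|-|x-y|\big)^+,
\end{equation}
where $T_y$ is the hitting time of $y$.

\para{3.2} The process $A$ is a finite continuous additive functional. For a
finite stopping time $T$, the strong Markov property thus gives
\begin{equation}\label{markov}
E_x\big[e^{-A_{T+t}}\,\big|\,{\cal F}_T\big]=e^{-A_T}Z_t(B_T).
\end{equation}

\para{3.3} Let $h$ be a continuous solution of (\ref{SL}) in the sense of
distributions, and $h'$ its right derivative. As $dL^y_t$ is carried by
$\{t:B_t=y\}$, the It\^o-Tanaka formula reads
$dh(B_t)=h'(B_t)dB_t+h(B_t)dA_t$. Therefore
\begin{equation}\label{ito}
h(B_t)e^{-A_t}=h(x)+\int_0^te^{-A_s}h'(B_s)\,dB_s .
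\end{equation}
This is a square integrable martingale if $h'$ is bounded. In any case, if $T$
is a finite stopping time and the process $h(B_{t\wedge T})$ is bounded, then
\begin{equation}\label{stop}
h(x)=E_x\big[e^{-A_T}h(B_T)\big].
\end{equation}

\section{The integrable case}\label{int}

In this section the positive measure $V$ satisfies
\begin{equation}\label{hyp}
0<m:=\int_\R(1+|y|)\,V(dy)<\infty .
\end{equation}

\begin{theorem}[Roynette, Vallois and Yor]\label{main}
Assume (\ref{hyp}).
\begin{enumerate}
\item Equation (\ref{SL}) has exactly one solution $\varphi_V$ with
$\varphi_V'(+\infty)=-\varphi_V'(-\infty)=c$. It is convex and strictly
positive, $\varphi_V(x)\leq\varphi_V(0)+c|x|$, and $\varphi_V(x)\sim c|x|$ as
$|x|\to\infty$.

\item The process $M_s=\varphi_V(B_s)e^{-A_s}$ is a martingale, and
$E_x[M_s^2]<\infty$ for all $s$.

\item For every $x\in\R$, $\sqrt t\,Z_t(x)\to\varphi_V(x)$ as $t\to\infty$.

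\item Let $P^{\varphi_V}_x$ be the probability with density $M_s/\varphi_V(x)$
with respect to $P_x$ on each ${\cal F}_s$. For every $s$,
$Q_{x,t}(\Lambda_s)\to P^{\varphi_V}_x(\Lambda_s)$ as $t\to\infty$, uniformly
in $\Lambda_s\in{\cal F}_s$.

\item Given a Brownian motion $\beta$ started at $0$, the equation
\begin{equation}\label{sde}
X_t=x+\beta_t+\int_0^t\frac{\varphi_V'}{\varphi_V}(X_s)\,ds,\qquad t\geq0,
\end{equation}
has a unique strong solution, whose law is $P^{\varphi_V}_x$.

\item This solution is transient. With
$S(x)=\int_{-\infty}^x\varphi_V^{-2}(y)\,dy$ and $\rho=S(+\infty)<\infty$,
\begin{equation}\label{exit}
P\Big(\lim_{t\to\infty}X_t=+\infty\Big)=\frac{S(x)}\rho,\qquad
P\Big(\lim_{t\to\infty}X_t=-\infty\Big)=1-\frac{S(x)}\rho .
\end{equation}
\end{enumerate}
\end{theorem}

\noi Lemma \ref{ode} provides a candidate for the limit. Lemmas \ref{upper} and
\ref{lower} are the two halves of point 3.

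\begin{lemma}\label{ode}
Equation (\ref{SL}) has a convex solution $\varphi>0$ with
$\varphi'(\pm\infty)=\pm c$.
\end{lemma}

\begin{proofof}{Lemma \ref{ode}}
Put
$$f(x)=1+\sum_{n\geq1}\int_{x>y_1>\cdots>y_n}
(x-y_1)(y_1-y_2)\cdots(y_{n-1}-y_n)\,V(dy_1)\cdots V(dy_n).$$
Since $u-v\leq(1+u^+)(1+v^-)$ and $(1+y^-)(1+y^+)=1+|y|$, the integrand is at
most $(1+x^+)\prod_i(1+|y_i|)$. By symmetry, the $n$-th term is at most
$(1+x^+)m^n/n!$. Thus
$$1\leq f(x)\leq e^m(1+x^+)\qquad\mbox{and}\qquad
f(x)=1+\int_\R(x-y)^+f(y)\,V(dy).$$
Hence $f$ is a convex solution of (\ref{SL}), with $f'(-\infty)=0$ and
$f'(+\infty)=\int f\,dV\in\,]0,\infty[$. Reflecting the line, we get a convex
solution $g\geq1$ with $g'(+\infty)=0$ and $g'(-\infty)\in\,]-\infty,0[$. We
take $\varphi=cf/f'(+\infty)+cg/|g'(-\infty)|$.
\end{proofof}

\noi We fix this $\varphi$. It satisfies $|\varphi'|\leq c$ and
$\varphi(y)\sim c|y|$ as $|y|\to\infty$. By (\ref{ito}),
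$M_t=\varphi(B_t)e^{-A_t}$ is a square integrable martingale.

\begin{lemma}\label{upper}
For every $x$,
$\displaystyle\limsup_{t\to\infty}\sqrt t\,Z_t(x)\leq\varphi(x)$.
\end{lemma}

\begin{proofof}{Lemma \ref{upper}}
a) Write $V=2\gamma\nu$, where $\gamma>0$ and $\nu$ is a probability. By
(\ref{levy}),
$$\sqrt t\,E_z\big[e^{-\gamma L^y_t}\big]
\leq c\int_0^\infty e^{-\gamma(u-|z-y|)^+}du=c\,|z-y|+\frac c\gamma .$$
Jensen's inequality gives $e^{-A_t}\leq\int e^{-\gamma L^y_t}\nu(dy)$. So, with
$K=c\int|y|\,\nu(dy)+c/\gamma$,
\begin{equation}\label{apriori}
\sqrt t\,Z_t(z)\leq c|z|+K,\qquad t>0,\ z\in\R .
\end{equation}

\noi b) Let $\varepsilon>0$. As $\varphi(z)\sim c|z|$, there is a constant
$K_\varepsilon$ such that $c|z|+K\leq(1+\varepsilon)\varphi(z)+K_\varepsilon$
for all $z$. By (\ref{markov}), (\ref{apriori}) and the equality
$E_x[M_s]=\varphi(x)$,
$$\sqrt t\,Z_{s+t}(x)=E_x\big[e^{-A_s}\sqrt t\,Z_t(B_s)\big]
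\leq(1+\varepsilon)\varphi(x)+K_\varepsilon Z_s(x).$$
For each $s$, the right-hand side therefore bounds
$\limsup_{t\to\infty}\sqrt t\,Z_t(x)$. We let $s\to\infty$, so that
$Z_s(x)\to0$ by (\ref{apriori}), and then $\varepsilon\to0$.
\end{proofof}

\begin{lemma}\label{lower}
For every $x$,
$\displaystyle\liminf_{t\to\infty}\sqrt t\,Z_t(x)\geq\varphi(x)$.
\end{lemma}

\begin{proofof}{Lemma \ref{lower}}
a) Let $0<a<r$. Since $e^{-u}\geq1-u$, we have
$e^{-A_t}\geq1_{\{T_a>t\}}-A_{t\wedge T_a}$. By Tanaka's formula,
$$\frac12E_r\big[L^y_{t\wedge T_a}\big]
\leq E_r\big[(y-B_{t\wedge T_a})^+\big]\leq(y-a)^+ .$$
We integrate against $V(dy)$ and use (\ref{levy}). Together with the symmetric
argument under $P_{-r}$, this gives
\begin{equation}\label{far}
Z_t(\pm r)\geq P\big(\sqrt t\,|N|<r-a\big)-\int_\R(\pm y-a)^+\,V(dy).
\end{equation}

\noi b) Let $r>|x|$ and $\tau=T_r\wedge T_{-r}$. We use successively
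$A_t\leq A_{\tau+t}$, (\ref{markov}), and the equality $E_x[M_\tau]=\varphi(x)$
given by (\ref{stop}):
\begin{equation}\label{min}
Z_t(x)\geq E_x\big[e^{-A_{\tau+t}}\big]
=E_x\Big[M_\tau\frac{Z_t(B_\tau)}{\varphi(B_\tau)}\Big]
\geq\varphi(x)\,\min_\pm\frac{Z_t(\pm r)}{\varphi(\pm r)} .
\end{equation}

\noi c) Fix $\varepsilon>0$, take $r=\varepsilon\sqrt t$ and $a=\sqrt r$, and
let $t\to\infty$. By (\ref{hyp}), the right-hand side of (\ref{far}) tends to
$P(|N|<\varepsilon)$. Also $\varphi(\pm r)\sim c\varepsilon\sqrt t$. Hence
(\ref{min}) yields
$$\liminf_{t\to\infty}\sqrt t\,Z_t(x)\geq
\varphi(x)\,\frac{P(|N|<\varepsilon)}{c\,\varepsilon},$$
and the last fraction tends to $1$ as $\varepsilon\to0$.
\end{proofof}

\begin{proofof}{Theorem \ref{main}}
a) Points 1 to 3 are now proved, with $\varphi_V=\varphi$, except for
uniqueness. The difference $h$ of two solutions with the prescribed slopes
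satisfies $h(y)=o(|y|)$ at infinity. With $\tau$ as above, (\ref{stop}) gives
$$|h(x)|\leq E_x\Big[M_\tau\frac{|h(B_\tau)|}{\varphi(B_\tau)}\Big]
\leq\varphi(x)\,\max_\pm\frac{|h(\pm r)|}{\varphi(\pm r)}
\longrightarrow0\qquad(r\to\infty).$$

\noi b) For $t>s$, the density of $Q_{x,t}$ with respect to $P_x$ on
${\cal F}_s$ is $e^{-A_s}Z_{t-s}(B_s)/Z_t(x)$, by (\ref{markov}). By point 3 it
converges a.s.\ to $M_s/\varphi(x)$, which has expectation $1$. Scheff\'e's
lemma gives convergence in $L^1(P_x)$, which is point 4.

\smallskip
\noi c) By (\ref{ito}), $dM_t=M_t\,(\varphi'/\varphi)(B_t)\,dB_t$. Girsanov's
theorem then shows that, under $P^\varphi_x$, the coordinate process is a weak
solution of (\ref{sde}). The function $S'=\varphi^{-2}$ is positive and locally
Lipschitz, and $\frac12S''+(\varphi'/\varphi)S'=0$ a.e. So any solution $X$
satisfies
\begin{equation}\label{scale}
S(X_t)=S(x)+\int_0^t\varphi^{-2}(X_s)\,d\beta_s .
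\end{equation}
This is an equation for $S(X)$ with the locally Lipschitz coefficient
$\varphi^{-2}\circ S^{-1}$. Pathwise uniqueness therefore holds, and the
Yamada-Watanabe theorem gives point 5.

\smallskip
\noi d) The positive local martingale (\ref{scale}) has a.s.\ a finite limit,
so its bracket $\int_0^\infty\varphi^{-4}(X_s)\,ds$ is finite. The first fact
shows that $X_t$ has a limit $X_\infty\in[-\infty,+\infty]$, and the second
that this limit is infinite. As $\varphi(y)\sim c|y|$, we have $\rho<\infty$.
Thus $S(X)$ is a bounded martingale and $S(x)=\rho\,P(X_\infty=+\infty)$, which
proves (\ref{exit}).
\end{proofof}

\begin{exam}
If $V(dy)=(1+y^2)^{-2}dy$, then $\varphi_V(x)=c\sqrt{1+x^2}$. The limit process
has drift $x/(1+x^2)$, and tends to $+\infty$ with probability
$\frac12+\frac1\pi\arctan x$.
\end{exam}

\section{The unilateral case}\label{uni}

We now take a positive Radon measure $V$ such that
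\begin{equation}\label{hypu}
\int_{-\infty}^0|y|\,V(dy)<\infty,\qquad\int_0^{\infty}y\,V(dy)=\infty .
\end{equation}
In place of the second condition, \cite[Theorem 6.1]{RVY} makes the stronger
assumption
\begin{equation}\label{alpha}
\liminf_{y\to+\infty}y^{2\alpha}V_a(y)>0\quad\mbox{for some }\alpha<1,
\end{equation}
where $V_a$ is the density of the absolutely continuous part of $V$.

\begin{theorem}\label{thu}
Assume (\ref{hypu}).
\begin{enumerate}
\item Equation (\ref{SL}) has exactly one solution $\varphi_V$ with
$\varphi_V'(-\infty)=-c$ and $\varphi_V(+\infty)=0$. It is convex and strictly
positive, and $-c\leq\varphi_V'\leq0$.
\item Points 2 to 5 of Theorem \ref{main} hold, and $X_t\to-\infty$ a.s.
\item Under (\ref{alpha}), there are $C,C'>0$ such that
$\varphi_V(x)\leq Ce^{-C'x^{1-\alpha}}$ for $x\geq0$.
\end{enumerate}
\end{theorem}

\begin{proofof}{Theorem \ref{thu}}
a) For large $n$, the measure $V_n=1_{]-\infty,n]}V$ satisfies (\ref{hyp}). We
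have $Z^V_t\leq Z^{V_{n+1}}_t\leq Z^{V_n}_t$. By Theorem \ref{main}, the
functions $\varphi_{V_n}$ thus decrease to some $\varphi\geq0$, and
\begin{equation}\label{upu}
\limsup_{t\to\infty}\sqrt t\,Z^V_t(x)\leq\varphi(x).
\end{equation}
Moreover
$\varphi_{V_n}'(x)=-c+\int_{]-\infty,x]}\varphi_{V_n}\,dV_n\in[-c,c]$. By
dominated convergence, this relation passes to $\varphi$ and $V$. So $\varphi$
is a convex solution of (\ref{SL}), with $\varphi'(-\infty)=-c$ and
$\int\varphi\,dV\leq2c$.

By (\ref{hypu}), the last bound excludes linear growth at $+\infty$. Hence
$\varphi'\leq0$, and $\varphi'(+\infty)=0$ because $\varphi\geq0$. Then
$$\varphi(0)\geq-\int_0^\infty\varphi'(y)\,dy
=\int_0^\infty y\,\varphi(y)\,V(dy),$$
and (\ref{hypu}) forces $\varphi(+\infty)=0$. By (\ref{ito}),
$M_t=\varphi(B_t)e^{-A_t}$ is a square integrable martingale. As $\varphi>0$
near $-\infty$, we get $\varphi(x)=E_x[M_1]>0$ for every $x$.

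\smallskip
\noi b) For $r>|x|$, (\ref{stop}) gives
$E_x[\exp\{-A_{T_{-r}}\}]=\varphi(x)/\varphi(-r)$. As in (\ref{min}), it
follows that
$$Z_t(x)\geq\varphi(x)\,\frac{Z_t(-r)}{\varphi(-r)} .$$
The bound (\ref{far}) on $Z_t(-r)$ involves $V$ only on the negative half-line.
Step c) of the proof of Lemma \ref{lower} therefore applies. With (\ref{upu}),
it shows that $\sqrt t\,Z_t(x)\to\varphi(x)$.

If $h$ is the difference of two solutions with the prescribed boundary values,
then $h$ is bounded on $[-r,\infty[$ and $h(-r)=o(r)$. By (\ref{stop}),
$h(x)=h(-r)\varphi(x)/\varphi(-r)$, which tends to $0$ as $r\to\infty$. This
proves uniqueness.

\smallskip
\noi c) Steps b) and c) of the proof of Theorem \ref{main} apply without change.
As in step d), $X_\infty=\pm\infty$ and $S(X_\infty)<\infty$ a.s. Here
$S(+\infty)=\infty$, so $X_\infty=-\infty$.

\smallskip
\noi d) Assume (\ref{alpha}). There is $k>0$ such that, for large $x$,
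$V(dy)\geq\theta^2dy$ on $[x/2,3x/2]$, where $\theta=kx^{-\alpha}$. We apply
(\ref{stop}) at the exit time $T$ of this interval:
$$\varphi(x)\leq\varphi(0)\,E_x\big[e^{-\theta^2T/2}\big]
=\frac{\varphi(0)}{\cosh(kx^{1-\alpha}/2)} .$$
Since $\varphi$ is bounded on $[0,\infty[$, point 3 follows.
\end{proofof}

\begin{exam}
The measure $V(dy)=2(1+y)^{-2}1_{\{y>0\}}dy$ satisfies (\ref{hypu}) but not
(\ref{alpha}). Here $\varphi_V(x)=c(1-x)$ for $x\leq0$, and
$\varphi_V(x)=c/(1+x)$ for $x\geq0$.
\end{exam}

\end{document}
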